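# A Classification of Life-like Automata Networks by Intrinsic Universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** A life-like rule is given by two sets $B,S\subseteq\mathbb N$: a dead node is born when its number of live neighbors is in $B$, and a live node survives when this number is in $S$. Running one rule on all finite undirected graphs gives a family of automata networks. Ríos-Wilson and Theyssier proved that the family of the Game of Life is strongly universal, meaning that it simulates all bounded-degree networks in constant time and linear space. We settle the question for every pair $(B,S)$. Outside an explicit list, every rule is strongly universal, even on bipartite graphs of bounded degree. The rules in the list are not universal even with polynomial overhead, so the two notions of universality coincide for life-like rules. The list consists of the freezing, threshold and affine rules, some rules that reduce to these on periodic orbits, and one sporadic rule, $B=\mathbb N$, $S=\{1\}$, whose periodic orbits are governed by a one-dimensional gas of hard rods.

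## 1 Introduction

In a Boolean automata network, each node of a finite graph is dead (state $0$) or alive (state $1$), and all nodes update together according to what they see around them. The *life-like* rule $(B,S)$ uses only the state of the node and its *count*, the number of its live neighbors. The node is alive at the next step if it is dead with count in $B$, or alive with count in $S$. We write $\mathcal L(B,S)$ for the family of networks obtained by running this rule on finite undirected graphs.

Ríos-Wilson and Theyssier [1] introduced two notions of intrinsic universality for such families. A *universal* family simulates, with polynomial overhead, all networks described by polynomial-size circuits. A *strongly universal* family simulates all bounded-degree networks in constant time and linear space. Both properties imply dynamical and computational complexity. We address two questions:

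- which life-like rules are strongly universal?
- can a life-like rule be universal without being strongly universal?

### 1.1 Motivating examples

Two obstructions are classical. Symmetric threshold networks have periods at most two [2], and parity rules are affine over $\mathbb F_2$. At the other extreme, the Game of Life, $B=\{3\}$ and $S=\{2,3\}$, is shown in [1] to be strongly universal, as an application of a general method for glueing gadgets. The same paper proposes to classify classical families with respect to universality.

Other rules are known to be complex in other senses. Chatterjee, Ibsen-Jensen, Jecker and Svoboda [3] studied the overpopulation rules $B=[i,\infty)$, $S=[0,j]$, and proved that reachability is PSPACE-hard for $(i,j)=(2,1)$. Goles, Adamatzky, Montealegre and Ríos-Wilson [4] built networks that evaluate Boolean functions using totalistic rules ($B=S$) given by a single value or an interval. Recently, Casadei, Castronuovo, Dennunzio and Margara [5, 6] classified the sixteen totalistic rules on cubic graphs with respect to *exact universality*. That notion allows arbitrary injective encodings but no slowdown, and parity rules satisfy it.

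### 1.2 Our contributions

An *up-set* is $\emptyset$ or an interval $[b,\infty)$ of $\mathbb N=\{0,1,\dots\}$. A *down-set* is the complement of an up-set, and a set is *monotone* if it is an up-set or a down-set. The *parity classes* are $2\mathbb N$ and $2\mathbb N+1$. Call a rule *exceptional* if one of the following holds:

- **(E1)** $B=\emptyset$ or $S=\mathbb N$;
- **(E2)** $B$ and $S$ are both up-sets, or both down-sets;
- **(E3)** $B$ and $S$ are both parity classes;
- **(E4)** $S=\mathbb N\setminus\{0\}$, and $B$ is a down-set or a parity class;
- **(E5)** $B=\mathbb N$ and $S=\{1\}$.

**Theorem 1.** *For all $B,S\subseteq\mathbb N$, the following are equivalent:*

1. *$\mathcal L(B,S)$ is universal;*
2. *$\mathcal L(B,S)$ is strongly universal;*
3. *for some $\Delta$, the networks of $\mathcal L(B,S)$ on bipartite graphs of degree at most $\Delta$ form a strongly universal family;*
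4. *$(B,S)$ is not exceptional.*

For instance, among the $2^{18}$ rules with $B,S\subseteq\{0,\dots,8\}$, all but $602$ are strongly universal. The proof has three parts.

1. We give a criterion for strong universality based on three gadgets, one of which multiplies the number of copies of a signal (Proposition 9). A gate may then consume any fixed number of copies to control its feedback. The criterion is a variant of the glueing of pseudo-orbits in [1].
2. We verify the criterion, directly or by reduction, for every non-exceptional rule (Section 4). We use standard dual-rail coding. One-way wires for particular rules appear in [1, 3, 4, 5], and the shift register of [5] cancels the feedback of a signal with its complement, as several of our gadgets do.
3. We show that periodic orbits of exceptional rules are too simple for universality (Section 5). The main work concerns (E5).

## 2 Life-like networks and universality

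Graphs are finite, simple and undirected, and need not be connected. A network of $\mathcal L(B,S)$ is represented by its graph and the table of the rule up to the maximum degree, so $B$ and $S$ need not be computable. The *trace* of a node is its sequence of states. Throughout,
$$D=\mathbb N\setminus S$$
is the set of counts that kill a live node. We write $\bar x=1-x$, and $[\,\cdot\,]$ for the truth value of a condition.

### 2.1 Simulation and universality

We recall the definitions of [1]. A *block embedding* $\phi$ of a network $H$ into a network $F$ partitions the nodes of $F$ into blocks, one for each node $v$ of $H$, and encodes the state of $v$ injectively by a pattern on its block. Nodes whose state does not depend on the encoded configuration may be placed in any block. The network $F$ *simulates* $H$ in time $T$ if $\phi\circ H=F^T\circ\phi$.

A family simulates another in time $T(n)$ and space $N(n)$ if a logspace algorithm produces such a simulation, on $N(n)$ nodes, for each $n$-node network of the second family. A family is *universal* if, for every alphabet and polynomial bound on circuit size, it simulates the corresponding networks in polynomial time and space. It is *strongly universal* if, for every alphabet and degree bound, it simulates the corresponding networks in constant time and linear space.

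A *$\mathcal G_{m,2}$-network* is a Boolean network made of gates $(x,y)\mapsto(x\wedge y,x\wedge y)$ and $(x,y)\mapsto(x\vee y,x\vee y)$, in which each node is exactly one gate output and exactly one gate input.

**Theorem 2** ([1]). *Simulations compose, and strongly universal families are universal. The $\mathcal G_{m,2}$-networks form a strongly universal family. Every strongly universal family has exponential periods and transients, and its reachability problem and its prediction problem with time in binary are PSPACE-hard.*

**Theorem 3** (Goles and Olivos [2]). *If $A$ is a real symmetric matrix and $\theta$ a real vector, every periodic orbit of the Boolean network $F(x)_v=[(Ax)_v\ge\theta_v]$ has period at most two.*

### 2.2 Weighted graphs

A *weighted graph* is a symmetric matrix $W$ over $\mathbb N$. The count of $v$ is $\sum_uW_{vu}x_u$, and its degree is $\sum_uW_{vu}$. A *loop* $W_{vv}$ thus contributes only when $v$ is alive.

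Call a rule *good* if there are an even $T$, a bound $\Delta$, and a logspace algorithm with the following property. For each $n$-node $\mathcal G_{m,2}$-network, it produces a simulation in time $T$ by this rule on a weighted graph with $O(n)$ nodes and degree at most $\Delta$.

**Lemma 4.** *A good rule satisfies item 3 of Theorem 1.*

*Proof.* Replace each node $v$ by the nodes $(v,a,i)$, for $a\in\{0,1\}$ and $0\le i<\Delta$, all in the state of $v$. Join $(u,0,i)$ to $(v,1,j)$ when $(i+j\bmod\Delta)<W_{uv}$. This simple bipartite graph has the same counts and degrees. To obtain an exactly linear size, add isolated nodes in a state of period at most two, which is harmless since $T$ is even. Now apply Theorem 2. ∎

We often describe a weighted graph by *classes* of nodes sharing one trace. To *join $U$ to $V$ by $(p,q)$*, where $p|U|=q|V|$, is to give each node of $U$ total weight $p$ towards $V$, and each node of $V$ total weight $q$ towards $U$. Any matching of half-edges does this. *Joining with weight $p$* means joining classes of equal size by $(p,p)$. Below, every asymmetric join introduces a new class, attached by the same pair to earlier classes of a common size. Suitable rational sizes therefore exist, and we clear denominators.

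**Lemma 5** (offsets). *Suppose that $B=[b,\infty)$ and $|D|\ge2$. After replacing a weighted graph by a fixed number of identical copies, one can add to the count of each node any prescribed number $e\ge0$ at even times and $o\ge0$ at odd times. This is done by new nodes with alternating traces, which obey the rule whatever the old nodes do.*

*Proof.* Take $d<d'$ in $D$ and use $d'-d$ copies, so that each node becomes a class $U$. If $e>0$, add a class $Z$ alive at even times and a class $Z'$ alive at odd times, both with loops $d$, joined with weight $b$. Join $U$ to $Z$ by $(e,d'-d)$. A new node has count $d$ or $d'$ when alive, and at least $b$ when dead. Odd times are symmetric. ∎

## 3 Tiles and glueing

In an undirected graph, a node that sends a signal also sees the nodes that receive it. We handle this by specifying in advance which feedback a signal must tolerate.

**Definition 6.** A *format* consists of integers $P,\delta\ge1$, two distinct words $\tau_0,\tau_1\in\{0,1\}^P$, and two non-empty sets $\Lambda_0,\Lambda_1\subseteq\mathbb N^P$. Positions in words start at $0$. The $n$th *window of level $j$* is the interval of $P$ times starting at $j\delta+nP$.

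A node *carries* a stream $\xi\in\{0,1\}^{\mathbb Z}$ at level $j$ if its trace spells $\tau_{\xi_n}$ on the $n$th window, for every $n$. A *load* for this node is a sequence of integers that spells a word of $\Lambda_{\xi_n}$ on the $n$th window, for every $n$.

**Definition 7.** A *label* is a Boolean function of two variables $x,y$. A *tile* of depth $h$ is a weighted graph with disjoint sets of labelled *inputs* and *outputs*, together with a trace of every node for each pair of streams $(\xi,\eta)$. We require:

1. an input labelled $\varphi$ carries $\varphi(\xi,\eta)$ at level $0$, and an output labelled $\psi$ carries $\psi(\xi,\eta)$ at level $h$;
2. the sequence of counts of each input is a load;
3. each output obeys the rule when any load is added to its counts, and each node that is neither an input nor an output obeys the rule;
4. shifting the streams by one shifts the traces by $P$, and for some constant $K$ the states at time $t$ depend only on the $(\xi_n,\eta_n)$ with $|t-nP|\le K$.

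When describing a tile, we write $x,y$ for the current values of the streams. Substituting labels for $x$ and $y$ in a tile gives a tile, as does a disjoint union of tiles of equal depth. We *glue* two tiles by identifying the outputs of the first with equally labelled inputs of the second, and delaying the second by $h\delta$. By conditions 2 and 3, the identified nodes obey the rule.

**Definition 8.**

- A *sink* is a tile with no output and at least one input, all inputs being labelled $x$.
- An *amplifier* is a tile of depth $1$ with $a$ inputs and $a'$ outputs of each of the labels $x,\bar x$, and no others, where $a'>a\ge1$.
- A *gate* is a tile whose inputs are labelled by literals, and whose output labels include $g$ and $\bar g$ for some $g\in\{xy,x\bar y,\bar xy,\bar x\bar y\}$.

For formal non-negative rational combinations of labels, write $U\to U'$ if some tile has inputs $NU$ and outputs $NU'$, for some integer $N\ge1$. These relations can be scaled, added at equal depth, and composed. A sink lets us increase the left side and decrease the right side. Hence, once a sink is available, only the *sets* of labels produced at successive depths matter for building a gate.

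**Proposition 9.** *A rule that has a sink, an amplifier and a gate in some format is good.*

*Proof.* Let $\langle\varphi\rangle$ denote one copy of $\varphi$ and one of $\bar\varphi$. The amplifier gives $\langle\varphi\rangle\to\gamma\langle\varphi\rangle$ with $\gamma>1$. After a substitution, the gate gives $\langle x\rangle+\langle y\rangle\to\varepsilon\langle xy\rangle$ with $\varepsilon>0$. Amplifying, discarding the surplus and substituting negations, we obtain
$$\langle x\rangle\to\langle x\rangle,\qquad \langle x\rangle+\langle y\rangle\to2\langle x\wedge y\rangle,\qquad \langle x\rangle+\langle y\rangle\to2\langle x\vee y\rangle .$$
Realize these relations, with a common multiplier $N$ and a common constant $K$, by a *wire* tile of depth $1$ and by AND and OR tiles of the same depth $h$. Substituting $0$ for $y$, we may assume that the wire ignores the second stream. Choose $\ell$ such that $\lfloor\ell/2\rfloor\delta>K+P$ and $T=(\ell+h)\delta$ is a multiple of $2P$. Write $T=mP$.

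Let $H$ be a $\mathcal G_{m,2}$-network. Replace each node $v$ by a chain of $\ell$ wires, and each gate by its tile. Glue the end of the chain of $v$ to the gate that reads $v$. Glue its beginning to half of the outputs of the gate that writes $v$. The resulting graph has linear size and bounded degree, and is computable in logspace.

Given a configuration $\sigma$ of $H$, define $\xi^v_{jm}=H^j(\sigma)_v$ for $j\ge0$, and $\xi^v_n=0$ for all other $n$. Run the chain of $v$ on $\xi^v$. Run each AND or OR tile, delayed by $\ell\delta$, on the streams it reads. Since $H$ fixes the zero configuration, the two traces assigned to each initial node of a chain agree except possibly on window $0$. From time $P$ on, the traces therefore form an orbit.

Let $t_0=\lfloor\ell/2\rfloor\delta+i$, where $\tau_0$ and $\tau_1$ differ at position $i$. Consider time $t_0+jT$. By condition 4 and the choice of $\ell$, the AND and OR tiles depend on no stream entry whose index is a multiple of $m$, so they are in a fixed state. The chain of $v$ depends on only one such entry, namely $\xi^v_{jm}$. Its state is a function of $H^j(\sigma)_v$ that does not depend on $j$, and this function is injective because of the nodes at level $\lfloor\ell/2\rfloor$. This is a block embedding with time constant $T$. ∎

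## 4 Strongly universal families

The constructions are organized by the shape of $B$. When $B$ is not monotone, it provides one-way wires by itself. When $B$ is monotone, the wires must also use $S$. In this section, sums of labels are sums of integer-valued functions.

### 4.1 Non-monotone birth sets

**Proposition 10.** *If $D\ne\emptyset$ and $B$ is neither monotone nor a parity class, the rule is good.*

*Proof.* We use the *pulse format*: $P=3$, $\delta=1$, $\tau_x=(x,0,0)$, with load words $(0,\lambda,0)$ for $\lambda\notin B$. Fix $d\in D$. Since $B$ is not $2$-periodic, there is an $n$ such that exactly one of $n,n+2$ lies in $B$. This $n$ is used only for the gate.

**Case $0\notin B$.** Take $b\in B$ with $c=b+1\notin B$. Given inputs labelled $\varphi_1,\dots,\varphi_r$, add $c$ outputs, each with loop $d$ and adjacent to all inputs. Label them $g=[\sum_i\varphi_i\in B]$. An output takes the value $g$ at time $1$. Its count is then $d$ if it is alive and $0$ otherwise, so it is dead at time $2$, and its load keeps it dead. The inputs have counts $(0,cg,0)$, which form a load. So this is a tile.

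An isolated input is a sink. Turning $b$ copies of a label into $c$ copies gives an amplifier. Constants are available as multiples of $x+\bar x$. The function $g=[n+x+y\in B]$ takes one of its values exactly once, so it is a conjunction of two literals or the negation of one. In a second layer, copy $g$ and compute $[b+g\in B]=\bar g$. This gives a gate.

**Case $0\in B$.** Let $k\ge1$ be the least integer outside $B$, and let $c$ be the least element of $B$ above $k$. Thus
$$0,\ k-1,\ c\in B,\qquad k,\ c-1\notin B.$$
A *pack* is a collection of classes of equal size and level whose labels sum to $1$, with loops $d$, pairwise joined with weight $k$. A single class labelled $1$ is a pack. Every non-input class below belongs to exactly one pack, and has no other neighbor at its own level. At time $j$, a class of level $j$ then has count $d$ if alive and $k$ if dead, so it is dead at time $j+1$. It remains to check that its count at time $j-1$ produces its label and that, unless it is an output, its count at time $j+1$ is $k$. Inputs will have counts $(0,k,0)$.

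*Sink.* For $j\in\mathbb Z/3\mathbb Z$, take classes $C_j$ and $A_j$ of level $j$, labelled $1$. Join the $C_j$ pairwise with weight $k$, and join $A_j$ to $C_{j+1}$ by $(k,c-k)$. At times $j-1$ and $j+1$, the counts are $c,k$ for $C_j$ and $0,k$ for $A_j$. We call this graph the *clock*. Join an input class to $A_1$ by $(k,c)$. The count of $A_1$ at time $0$ becomes $cx\in B$, so we have a sink.

*Copy and negation.* Let $U_1,\dots,U_r$ be input classes of equal size whose labels $\varphi_i$ sum to $1$. We define two operations that create outputs at level $1$.

- To *negate*, join each $U_i$ with weight $k$ to a new class $N_i$. Its count at time $0$ is $k\varphi_i$, so its label is $\bar\varphi_i$. This adds $k\bar\varphi_i$ to the count of $U_i$ at time $1$.
- To *copy*, join each $U_i$ with weight $1$ to new classes $Y_i^1,\dots,Y_i^k$. Join one new class of level $0$, labelled $1$, to every $Y_i^j$ by $(1,c-1)$. This class has counts $0$ and $k$ at times $-1$ and $1$. The count of $Y_i^j$ at time $0$ is $c-1+\varphi_i$, so its label is $\varphi_i$. This adds $k\varphi_i$ to the count of $U_i$ at time $1$.

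Perform both operations, and form the packs $\{N_i,Y_i^1\}$ and, for $j\ge2$, $\{Y_1^j,\dots,Y_r^j\}$. We obtain a tile that turns each $\varphi_i$ into $k$ copies of $\varphi_i$ and one of $\bar\varphi_i$. For $(\varphi_1,\varphi_2)=(x,\bar x)$, it is an amplifier.

*Gate.* For a label $\varphi$ and $a\in\mathbb F_2^2$, put $\varphi^a(z)=\varphi(z+a)$. Let $\varphi_1,\dots,\varphi_r$ be non-constant affine functions. Let $a_i\ne0$ be the vector with $\varphi_i^{a_i}=\varphi_i$, and put $g=[\sum_i\varphi_i\in B]$. Take four output classes $G_a$ of equal size. For each $i$ and each of the two cosets $\{a,a+a_i\}$, create an input class labelled $\varphi_i^a$, and join it by $(k,1)$ to $G_a$ and to $G_{a+a_i}$. Then $G_a$ has label $g^a$, and this input class has count $k(g^a+g^{a+a_i})$ at time $1$. We use this construction twice.

First, take literals with sum $(k-1)(x+\bar x)+x+(c-k)y$. The values of the sum are $k-1,k,c-1,c$, so $g=[x=y]$. Every input has count $k$ at time $1$, and the $G_a$ form two packs. With amplifiers alongside, we obtain all six non-constant affine functions at depth $1$.

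Second, number the four points of $\mathbb F_2^2$. The indicator $\chi_{ij}$ of any two of them is affine. The sum
$$n\chi_{12}+\chi_{23}+\chi_{24}+(k-1)\chi_{34}$$
takes the values $n,n+2,k,k$. So $g$ is the indicator of one point, and the four $G_a$ form a pack. For each $i$, the function $g+g^{a_i}$ is $\varphi_i$ or $\bar\varphi_i$. In the first case, negate the two input classes of index $i$, forming the pack $\{N_1,N_2\}$. In the second case, copy them, forming the packs $\{Y_1^j,Y_2^j\}$. Every input now has count $k$ at time $1$.

This produces the four conjunctions. Applying the copy and negation tile to them completes the gate. ∎

### 4.2 Parity birth sets

Here births alone compute only affine functions, so the gate must use the state of the node itself.

**Proposition 11.** *If $B$ is a parity class and $D$ is neither $\emptyset$, nor $\{0\}$, nor a parity class, the rule is good.*

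*Proof.* Let $k\in\{0,1\}\setminus B$, so that a dead node is born exactly when its count differs from $k$ in parity. Let $w=\min D$, and take $d\in D$ with $d\ge1$. Call $D$ *special* if $D=w+2\mathbb N$; then $w\ge2$. If $D$ is not special, there is an $m\ge1$ such that
$$m\text{ is even and }w+m\notin D,\quad\text{or}\quad m\text{ is odd and }w+m\in D.$$

Enlarge the pulse format by allowing all load words $(\lambda_0,\lambda_1,\lambda_2)$ with $\lambda_1\notin B$ and $\lambda_0,\lambda_2$ even. Unless $D$ is special, also require $\lambda_0=0$ when the carried value is $1$. Even contributions do not affect dead nodes, nor do they save a dying node when $D$ is special. So the sink and amplifier of Proposition 10 remain valid.

A *driver* is a class carrying a literal at a level $j\in\{0,1,2\}$. It consists of inputs, or of outputs of $j$ successive amplifiers, and is glued to a sink. Unused amplifier outputs are also glued to sinks. Joining a class $U$ to a driver by $(p,2)$ adds $p$ times the literal to the count of $U$ at time $j$. The driver still receives a load, provided that $U$ is dead at time $j$ whenever the literal is true. If $D$ is special, no proviso is needed. Constants are obtained from $x+\bar x$.

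Suppose that $D$ is not special. Put $(g,g')=(xy,\bar xy)$ if $m$ is even, and $(g,g')=(\bar xy,xy)$ if $m$ is odd. In both cases $g+g'=y$. Take the following classes:

- $A$ and $A'$, with loops $w$, joined with weight $k$;
- $Y$, with loops $d-1$, joined to both $A$ and $A'$ by $(1,m)$;
- outputs $O$ and $O'$ of level $3$, labelled $g$ and $\bar g$, with loops $d$, joined together with weight $k$, and each joined to $A$ by $(1,2)$.

Attach drivers as in the table below. Each entry lists times $0,1,2$, and $g_-$ is the value of $g$ at the preceding stream index.

| Class | States | Drivers | Resulting counts |
|---|---|---|---|
| $A$ | $0,\ x,\ g$ | $x+k,\ 0,\ k\bar y$ | $x+k+2,\quad wx+k\bar x+my,\quad wg+k\bar g$ |
| $A'$ | $0,\ \bar x,\ g'$ | $\bar x+k,\ 0,\ k\bar y$ | $\bar x+k,\quad w\bar x+kx+my,\quad wg'+k\bar g'$ |
| $Y$ | $0,\ y,\ 0$ | $y+k,\ (k+1)\bar y,\ y+k$ | $y+k,\quad dy+(k+2)\bar y,\quad 2y+k$ |
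| $O$ | $g_-,\ 0,\ 0$ | $0,\ x,\ k$ | $dg_-+k\bar g_-,\quad 2x,\quad g+k$ |
| $O'$ | $\bar g_-,\ 0,\ 0$ | $0,\ x,\ k+1$ | $d\bar g_-+kg_-,\quad 2x,\quad g+k+1$ |

All drivers meet the proviso. The choice of $m$ gives the transitions of $A$ and $A'$ at time $1$. Every other transition follows from parity and from $w,d\in D$. For the outputs, note that a load has the parity of $k$ at time $1$ and is even at times $0$ and $2$. We have a gate.

If $D$ is special, delete $Y$ and put $(g,g')=(xy,\bar xy)$. Give $A$ and $A'$ loops $w-2$, and additional drivers $2\bar y$ at time $1$ and $2y$ at time $2$. At time $1$, the live class among them has count $w-2+2\bar y$, so it survives exactly when $y=1$. If it survives, it has count $w$ at time $2$ and dies. At both times, a dead class has a count of the parity of $k$. This is again a gate. ∎

### 4.3 Birth below a threshold

**Proposition 12.** *If $B=[0,b)$ with $1\le b<\infty$, and $D$ is neither an up-set nor $\{0\}$, the rule is good.*

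*Proof.* Take $w\in D$ with $w+1\notin D$, and $d\in D$ with $d\ge1$. Use the pulse format, but allow all load words $(0,\lambda,0)$.

For $j\in\mathbb Z/3\mathbb Z$, take a node $L_j$ with loop $d-1$, alive at time $j$, and a node $E_j$ with loop $w$, alive at times $j$ and $j+1$. Join $L_j$ to $E_j$ with weight $1$, and to $E_{j+1}$ with weight $b-1$. At times $j-1,j,j+1$, the counts are $b-1,d,b$ for $L_j$, and $b-1,w+1,w$ for $E_j$. So these traces form an orbit.

Replace $L_1$ by outputs $u_1,\dots,u_r$, each with the loop and edges of $L_1$, pairwise joined with weight $b-1$. Make each $u_i$ adjacent to some inputs and label it by the NOR of their labels. Suppose that these $r$ labels sum to $1$. Then the other five nodes see no change. At time $0$, the node $u_i$ has count $b-1$ plus its number of live inputs, so it computes the NOR. At time $1$, its count is $d$ if it is alive and $b$ otherwise. At time $2$, its count is at least $b$. Hence this is a tile, and several such groups of outputs may share their inputs.

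An isolated input is a sink. Two groups $\{\mathrm{NOR}(x),\mathrm{NOR}(\bar x)\}$ on the same two inputs form an amplifier. For the gate, first produce the group of the four conjunctions. Then produce the group consisting of the NOR of $xy$ alone and the NOR of the other three. ∎

### 4.4 Birth above a threshold

**Proposition 13.** *If $B=[b,\infty)$ with $b\ge1$, and $S$ is finite and non-empty, the rule is good.*

*Proof.* On the weighted graph $bW+(\max S)I$, the rule acts as the rule $([1,\infty),\{0\})$ acts on $W$. It suffices to treat this last rule, under which a node changes state exactly when its count is positive.

Take $P=4$, $\delta=1$ and $\tau_x=(x,\bar x,0,1)$. The load words are the $(\lambda_0,\lambda_1,\lambda_2,0)$ with $\lambda_1=0$ if $x=1$. Join an output $u$ to one or more inputs, labelled $\varphi_i$, and to a private leaf. Let $g$ be the NOR of the $\varphi_i$, and prescribe the following traces.

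| Time | $0$ | $1$ | $2$ | $3$ |
|---|---|---|---|---|
| input $i$ | $\varphi_i$ | $\bar\varphi_i$ | $0$ | $1$ |
| $u$ | $1$ | $g$ | $\bar g$ | $0$ |
| leaf | $0$ | $1$ | $\bar g$ | $0$ |
| load of $u$ | $0$ | any | $0$ if $g=1$ | any |

The leaf changes state exactly when $u$ is alive. The count of $u$ is positive at times $1$ and $3$. At times $0$ and $2$, it is positive exactly when $g=0$. So $u$ obeys the rule. Since $\varphi_i=1$ forces $g=0$, an input receives a load from any number of such outputs.

We thus have NOR tiles with unlimited fan-out. The sink, amplifier and gate are obtained as in Proposition 12. ∎

**Proposition 14.** *If $B=\mathbb N$, and $S$ is finite, is not a down-set and has maximum $m\ge2$, the rule is good.*

*Proof.* Take $P=6$, $\delta=2$ and $\tau_x=(1,x,\bar x,x,1,0)$, that is, $\tau_0=101010$ and $\tau_1=110110$. The load words are those with $\lambda_0=\lambda_2=m$, with $\lambda_3=m$ if $x=1$, and with $\lambda_4=m$ if $x=0$. We use offsets $(e,o)$ from Lemma 5.

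Choose $a\notin S$ with $a+1\in S$. Attach $m+1$ leaves with offsets $(a,a)$ to each non-input node $u$ that carries a stream. Each leaf can have the trace of $u$ delayed by one step. Indeed, a live leaf survives exactly when $u$ is alive, and $u$ is never dead twice in a row. The leaves contribute nothing when $u$ has just been born, and they kill $u$ at its second live step.

It remains to check the counts $s_0,s_2,s_3,s_4$ of $u$ in its own window, ignoring the leaves. If $u$ has label $g$, we need
$$g=1\Rightarrow s_0=s_3=m,\qquad g=0\Rightarrow s_0,s_2,s_4>m.\tag{1}$$
Call the neighbors one level earlier *parents*, and those one level later *children*. A parent labelled $\varphi$ contributes $(\bar\varphi,1,0,1)$ to $(s_0,s_2,s_3,s_4)$. A child labelled $\psi$ contributes $(1,1,\psi,\bar\psi)$. Two facts follow.

- An output with at least one parent and no offset satisfies (1) under every load, if its label is the conjunction of the labels of its parents.
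- An input labelled $\varphi$, with $q\le2$ children whose labels sum to $r\varphi$ for some $r\le q$, receives a load if its offsets are $(m-q,m-r)$.

With no children we get a sink. With two children copying the input we get an amplifier. Joining each of the four literals to the two conjunctions containing it gives all four conjunctions.

We also need to add two labels with $\varphi_1\varphi_2=0$. Put $g=\varphi_1+\varphi_2$. For $i=1,2$, let $v_i$ be a node of level $1$ labelled $\varphi_i$, with two input parents labelled $\varphi_i$ and offsets $(m-1,m-1)$. Give $v_1$ and $v_2$ a common child $v$ labelled $g$, with offsets $(m-2,m-1)$. The only child of $v$ is an output labelled $g$. The counts $(s_0,s_2,s_3,s_4)$ are
$$v_i:\ (m+2\bar\varphi_i,\ m+2,\ m-\bar g,\ m+1+\bar g),\qquad v:\ (m+\bar g,\ m+1,\ m-\bar g,\ m+\bar g).$$
They satisfy (1). Since $\overline{xy}=\bar x+x\bar y$, we obtain a gate. ∎

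**Proposition 15.** *If $B=[b,\infty)$ with $b\ge0$, and $S$ is infinite and is not an up-set, the rule is good.*

*Proof.* Suppose first that $S$ is a parity class. The rule $(2\mathbb N+1,\emptyset)$ is good by Proposition 11. In its simulating graphs, complement all states. By Lemma 5, give each node $v$ a constant offset $e_v\in\{b,b+1\}$ with $\deg v+e_v\in S$. If the original count is $s$, the new count is $\deg v+e_v-s$. So a dead node is always born, and a live node dies exactly when $s$ is odd. This is the complement of the original dynamics, as required.

Otherwise, $S$ is neither monotone nor a parity class, so the totalistic rule $(S,S)$ is good by Proposition 10. Let $W$ be one of its simulating graphs, on the node set $V$. Form the double cover on $V\times\{0,1\}$, joining $(u,0)$ to $(v,1)$ with weight $W_{uv}$. At time $t$, let side $t\bmod2$ hold the configuration of $W$, and let the other side be entirely alive. The live side computes the next configuration of $W$. The side holding the configuration becomes entirely alive, provided that all degrees lie in $B\cap S$. Since the time constant is even, this gives the required simulation.

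If $|D|\ge2$, the proviso can be met by Lemma 5. At the times when a node holds the configuration, add an offset that brings its count to a fixed large element of $B\cap S$.

If $D=\{k\}$, then $k\ge1$, and it suffices to make all degrees of $W$ at least $r=\max(b,k+1)$. The tiles for $(S,S)$ come from the second case of Proposition 10, so every non-input node lies in a pack. Consider three packs of levels $0,1,2$ modulo $3$, with classes of a common size. A new class joined with weight $k$ to all their classes has count $k$ at all times. It may therefore stay dead forever, with any loops, and it changes no other count.

Complete each pack to such a triple with two classes $C_j$ of a new clock. To this triple, and to the triples $(C_0,C_1,C_2)$ and $(A_0,A_1,A_2)$ of the new clock, attach $r$ dead classes with loops $r$. Every non-input node now has degree at least $r$. In $W$, each input is identified with an output, so all degrees are at least $r$. ∎

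## 5 Families without universality

We use one obstruction for all exceptional rules. Periodic orbits are indexed by $\mathbb Z$, and $x_v(t)$ denotes the state of $v$ at time $t$.

### 5.1 Linear complexity of traces

The *linear complexity* of a periodic binary sequence is the dimension over $\mathbb F_2$ of the span of its shifts. It is at most the period.

**Lemma 16.** *Suppose that, in the periodic orbits of a Boolean family, all traces have linear complexity polynomially bounded in the number of nodes. Then the family is not universal.*

*Proof.* The counter $z\mapsto z+1\bmod2^m$ has polynomial-size circuits, so a universal family simulates it on polynomially many nodes. The simulating orbit is periodic. Some node in the block of the highest bit distinguishes the two values of that bit. Sampled every $T$ steps, its trace contains $2^{m-1}$ zeros followed by a one. The shifts of the sampled trace thus contain a triangular system, and span a space of dimension at least $2^{m-1}$. But this space is a linear image of a subspace of the span of the shifts of the full trace. This is a contradiction for large $m$. ∎

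**Proposition 17.** *Rules satisfying one of (E1)–(E4) are not universal.*

*Proof.* We apply Lemma 16 to a periodic orbit on $n$ nodes.

Under (E1), states change in one direction only, so all traces are constant.

Under (E2), suppose that $B=[\beta,\infty)$ and $S=[\sigma,\infty)$, where an empty set may be replaced by $[n,\infty)$. A node with state $x$ and count $s$ takes the state $[s+(\beta-\sigma)x\ge\beta]$. If $B$ and $S$ are down-sets, the rule is the negation of such a rule. Theorem 3 applies in both cases.

Under (E3), the network is affine over $\mathbb F_2$. The shifts of a trace are then values of affine forms along the orbit, so they span a space of dimension at most $n+1$.

Under (E4), two adjacent live nodes stay alive forever, and so have constant traces. A node with a non-constant trace therefore has count $0$ whenever it is alive. In particular, it has no permanently live neighbor. On the subgraph induced by these nodes, the orbit is an orbit of $(B,S')$ for any $S'$ with $0\notin S'$. Taking $S'=\emptyset$ or $S'=2\mathbb N+1$ reduces to (E2) or (E3). ∎

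### 5.2 The rule $B=\mathbb N$, $S=\{1\}$

Fix a periodic orbit of this rule on a graph with $n$ nodes. We show that every trace has period $O(n^4)$. The tool is a current along the edges, in the spirit of the antisymmetric sums of [2]. It confines the non-trivial dynamics to paths and cycles.

A node is *fresh* at time $t$ if it is alive at $t$ and dead at $t-1$. It *stalls* at $t$ if it is alive at $t$ and at $t+1$. A node that does not stall changes state, and a node that never stalls is a *blinker*. A stalling node has exactly one live neighbor, which *supports* the stall. All its other neighbors are fresh at the next step. Call a node *thick* if its degree is at least $3$. A thick node cannot stall twice in a row, so it stalls only when fresh.

Over one period, let $R(v)$ be the number of stalls of $v$, and $r(v,u)$ the number of them supported by the neighbor $u$. Let $q(u,v)$ be the number of times at which both $u$ and $v$ stall. Define
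$$J(v,u)=R(v)-2r(v,u).$$

**Lemma 18.**

1. *For adjacent $u,v$, we have $J(u,v)+J(v,u)=-2q(u,v)$.*
2. *For distinct neighbors $u,w$ of $v$, we have $J(v,u)+J(v,w)\ge0$, with equality if $\deg v=2$.*
3. *If $u$ is adjacent to a node $z$ of degree $2$, then $J(u,z)\le-q(u,z)$. If $J(u,z)=0$, some alternating sequence agrees with the trace of $z$ whenever $u$ is alive.*
4. *Among three consecutive nodes of degree $2$, at least one is a blinker.*

*Proof.* The states of $u$ and $v$ go from unequal to equal $R(v)-r(v,u)+R(u)-r(u,v)$ times. They go from equal to unequal $r(v,u)+r(u,v)-2q(u,v)$ times. These numbers agree, which gives item 1. Item 2 holds because every stall has exactly one support.

For item 3, let $w$ be the other neighbor of $z$. If $z$ is always alive, then $u$ and $w$ are blinkers and the claims are immediate. Otherwise, split the stalls of $z$ into maximal series of consecutive stalls. A stall of $z$ is followed by another, with the opposite support, exactly when its support does not stall with it. So supports alternate within a series, and each series ends with its only simultaneous stall.

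A series whose last support is $u$ contributes $0$ or $-1$ to $J(z,u)=r(z,w)-r(z,u)$, and there are $q(u,z)$ such series. Any other series contributes $0$ or $1$. Hence $J(z,u)\ge-q(u,z)$, and item 1 gives $J(u,z)\le-q(u,z)$.

If $J(u,z)=0$, then $q(u,z)=J(z,u)=0$. Every series therefore has even length and ends with support $w$. So all runs of live states of $z$ have odd length, and $z$ is dead only at times of one parity. When $z$ is alive at a time of this parity, it stalls with support $w$, so $u$ is dead. This proves item 3.

For item 4, let $z$ be the middle node, and $u,w$ its neighbors. By items 2 and 3, $J(z,u)=J(z,w)=0$, so $q(z,u)=q(z,w)=0$. Thus $z$ has no finite series of stalls. Either $z$ is a blinker, or it is always alive and its neighbors are blinkers. ∎

Call an arc $(v,u)$ *positive* if $J(v,u)>0$. In that case, Lemma 18 shows that $\deg u\ne2$, that $(u,v)$ is not positive, and that every other neighbor $w$ of $u$ satisfies
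$$J(u,w)\ge J(v,u)+2q(u,v)>0.\tag{2}$$
In particular, at most one positive arc enters each node. A *positive cycle* is a directed cycle of positive arcs.

Say that $u$ *follows* its neighbor $v$ if $v$ is a thick non-blinker and $x_u(t+1)=x_v(t)$ for all $t$. Then $u$ is dead whenever $v$ is fresh. So $u$ plays no part in deciding when $v$ stalls, and $(v,u)$ is positive.

**Lemma 19.** *Let $v$ be thick and let $u$ be a neighbor of $v$. Then $u$ follows $v$ in each of the following cases:*

1. *some stall of $v$ is not supported by $u$, $\deg u\ne2$, and all other neighbors of $u$ follow $u$;*
2. *$(v,u)$ is positive and lies on no positive cycle.*

*Proof.* In case 1, the given stall provides a time $t$ such that $v$ is fresh at $t$ and $u$ is fresh at $t+1$. The count of $u$ at $t+1$ is $x_v(t+1)$, so $u$ stalls at $t+1$ exactly when $v$ stalls at $t$. If they do stall, $u$ does not stall again at $t+2$: either it is thick, or it is a leaf and $v$ is dead. Thus their next births are again one step apart. Induction and periodicity give the claim.

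In case 2, a positive cycle through $u$ would have to enter by $(v,u)$. So the arcs $(u,w)$ with $w\ne v$ are positive and lie on no positive cycle. Positive walks starting with $(v,u)$ therefore have bounded length, and we argue by induction on this length. The node $u$ is a leaf or is thick, and all its other neighbors follow it. Case 1 applies. ∎

The next lemma describes the dynamics that remains once followers are ignored. It uses the classical contraction of hard rods to free particles.

**Lemma 20.** *Consider periodic traces on a cycle of length $\ell$. Suppose that each node changes state unless it stalls, and that it stalls exactly when it is fresh and has exactly one live neighbor. Suppose also that adjacent nodes never stall together. Then the period is at most $4\ell^2$.*

*Proof.* Give the edges length $1$. On each edge with exactly one live end $v$, place a *rod* at distance $1/4$ from $v$. Direct it towards $v$ if $v$ is fresh, and away from $v$ otherwise. In one step, there are three possibilities.

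- If $v$ is not fresh, both ends change state, and the rod advances by $1/2$.
- If $v$ is fresh and its other neighbor is alive, then $v$ stalls and that neighbor dies. The rod advances by $1/2$, onto the next edge.
- If $v$ is fresh and both its neighbors are dead, two rods face each other at distance $1/2$. Both reverse and advance by $1/2$.

No other rods appear. Two rods are at distance $1/2$ only in the third case, since a node that has just stalled has a live neighbor. So the rods obey a translation-invariant law: rods at distance $1/2$ exchange directions, and then all advance by $1/2$.

Let $\kappa\le\ell$ be the number of rods. If $\kappa=0$, all nodes are blinkers. Otherwise, lift the positions to an increasing sequence $(p_i)_{i\in\mathbb Z}$ with $p_{i+\kappa}=p_i+\ell$, and put $y_i=p_i-i/2$. Directions are exchanged only between equal $y_i$, so the set of pairs $(y_i,\text{direction})$ moves freely. This set is invariant under translation by $\ell-\kappa/2$, so it recurs after $2\ell-\kappa$ steps.

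The sequence $(y_i)$ is non-decreasing, and in a tie the rod moving right comes first. The set therefore determines the sequence up to a shift of indices. So after $2\ell-\kappa$ steps, the configuration of rods is a translate of the initial one by a multiple of $1/2$. After $2\ell$ repetitions, the translation is a multiple of $\ell$. Finally, the rods determine the states. ∎

**Proposition 21.** *In a periodic orbit of $(\mathbb N,\{1\})$ on $n$ nodes, every trace has period $O(n^4)$. This rule is not universal.*

*Proof.* Say that a node *reads* each neighbor that does not follow it. Call a node *cyclic* if it lies on a positive cycle. Let $v$ be a thick node that is neither a blinker nor cyclic. By Lemma 19, each neighbor $u$ that it reads has $J(v,u)\le0$, and so supports at least half of its stalls. Hence $v$ reads one or two nodes. In the second case, $J(v,u)=0$ for both, and we call $v$ *balanced*. Blinkers, cyclic nodes and balanced nodes are called *settled*. We first show that settled nodes have period $O(n^2)$.

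On a positive cycle, all nodes are thick. By (2), $J$ is constant along the cycle and $q$ vanishes on its edges. All other arcs leaving its nodes are positive. They lie on no positive cycle, since entering positive arcs are unique, so their heads are followers. Lemma 20 therefore applies to the cycle.

Now let a balanced node $v$ read $u$. If $u$ is a blinker or has degree $2$, Lemma 18 shows that $v$ cannot distinguish $u$ from an alternating sequence. Otherwise, note that $J(v,u)=0$ and $J(u,v)=-2q(u,v)\le0$. So $u$ reads $v$. Also $u$ is not cyclic, since every edge at a cyclic node is positive in one direction. If $u$ read only $v$, it would follow $v$ by case 1 of Lemma 19, which is false. So $u$ is balanced, and $q(u,v)=0$.

Under reading, the balanced nodes thus form cycles, and paths bordered by alternating sequences. Lemma 20 applies directly to the cycles. A path $v_1,\dots,v_j$ bordered by alternating sequences $z,z'$ can be doubled into the cycle $z,v_1,\dots,v_j,z',v_j,\dots,v_1$. Here $z$ and $z'$ each have two neighbors in the same state, so Lemma 20 applies again. This proves the bound for settled nodes.

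An unsettled node either has degree $2$ or reads exactly one node. Let $U$ be the set of unsettled nodes that follow no node. Suppose that $v\in U$ reads an unsettled node $u$. Then $u$ reads $v$, and we claim that $u\in U$. Indeed, if $u$ followed some $w$, then $(w,u)$ would be positive, so $\deg u\ne2$ and $u$ would read $w$. This forces $w=v$, although $v$ reads $u$.

Reading is therefore a symmetric relation on $U$, and nodes of $U$ read only nodes of $U$ and settled nodes. By item 4 of Lemma 18, each component of this relation is a path with at most four nodes, and it reads at most two settled nodes. Record for each of its nodes whether it is dead, fresh, or alive but not fresh. The component is then a deterministic automaton with at most $3^4$ states, driven by an input of period $O(n^4)$. Its periodic traces have period $O(n^4)$.

From any remaining node, pass repeatedly to the node that it follows. A repetition would give a positive cycle, so we reach a settled node or a node of $U$. The original trace is a shift of the trace of that node. Lemma 16 now gives non-universality. ∎

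## 6 The classification

*Proof of Theorem 1.* Item 3 implies item 2, and item 2 implies item 1 by Theorem 2. Item 1 implies item 4 by Propositions 17 and 21.

Assume item 4. By Lemma 4, it suffices to show that the rule is good. Since (E1) fails, $B$ and $D$ are non-empty.

- If $B$ is neither monotone nor a parity class, Proposition 10 applies.
- If $B$ is a parity class, Proposition 11 applies, since (E3) and (E4) fail.
- If $B$ is a finite down-set, Proposition 12 applies, since (E2) and (E4) fail.

There remains $B=[b,\infty)$ with $b\ge0$. Since (E2) fails, $S$ is not an up-set, and in particular is non-empty. If $S$ is infinite, Proposition 15 applies. If $S$ is finite and $b\ge1$, Proposition 13 applies. If $S$ is finite and $b=0$, then $S$ is neither a down-set nor $\{1\}$, since (E2) and (E5) fail. So $\max S\ge2$, and Proposition 14 applies. ∎

**Corollary 22.**

1. *A rule with $B$ and $S$ finite is strongly universal if and only if $B\ne\emptyset$ and at least one of $B,S$ is not a down-set. With $B,S\subseteq\{0,\dots,8\}$, there are $2^9+9\cdot10=602$ exceptions.*
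2. *A totalistic rule $(B,B)$ is strongly universal if and only if $B$ is neither monotone nor a parity class.*
3. *The overpopulation rule $([i,\infty),[0,j])$ is strongly universal if and only if $i\ge1$.*

By Theorem 2, every non-exceptional rule has exponential periods and transients, and PSPACE-hard reachability and prediction problems. In particular, the hardness of reachability proved in [3] for one overpopulation rule holds for all those with $i\ge1$.

## 7 Perspectives

**Degree.** The bound $\Delta$ in Theorem 1 depends on the rule, and we did not optimize it. Some dependence is necessary, since the rule $(\{b\},\emptyset)$ has no births on graphs of degree below $b$. The classification at each fixed degree is not settled here.

**Mixing rules.** One may let each node choose its rule from a given set. Theorem 1 settles every set that contains a non-exceptional rule. It remains to determine which sets of exceptional rules are universal together.

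**Universality without strong universality.** Ríos-Wilson and Theyssier [1] ask for natural families that are universal but far from strongly universal. Theorem 1 shows that a single life-like rule on unrestricted graphs cannot provide one.
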